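\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\stc}{stc}
\DeclareMathOperator{\need}{need}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ld}[2]{#1\langle #2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On spanning trees of congestion four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The congestion of a spanning tree of a graph is the largest size of a cut obtained by deleting one edge of the tree. Deciding whether a graph has a spanning tree of congestion at most $K$ is known to take linear time for $K\leq 3$ and to be NP-complete for every $K\geq 5$. We settle the remaining case by giving a polynomial-time algorithm for $K=4$. The proof views a spanning tree as a tree-cut decomposition, reduces the problem to torsos of $3$-edge-connected components, and establishes a tight duality theorem for the star of separations at a single node. We also solve the problem in polynomial time on $(K-1)$-edge-connected graphs, with $K$ part of the input, and show that the case $K=5$ is NP-complete on graphs of radius two.

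\medskip
\noindent\textbf{Keywords:} spanning tree congestion, tree-cut decompositions, edge-connectivity, uncrossing, matchings
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $T$ be a spanning tree of a connected graph $G$. Deleting an edge $e$ from $T$ splits the vertex set into two parts, and the \emph{congestion} of $e$ is the number of edges of $G$ that join these parts. Equivalently, if every edge of $G$ is routed along the path of $T$ between its endpoints, then the congestion of $e$ is the number of routes through $e$. The \emph{spanning tree congestion} $\stc(G)$ is the least $K$ such that $G$ has a spanning tree whose edges all have congestion at most $K$. This parameter appears in the work of Simonson~\cite{Sim87} and was studied systematically by Ostrovskii~\cite{Ost04}; see the survey of Otachi~\cite{Ota20}.

Computing $\stc(G)$ is NP-hard~\cite{Low10}. This leads to the problem $K$-STC of deciding whether $\stc(G)\leq K$, whose study for fixed $K$ was begun in 2010 by Otachi, Bodlaender, and van Leeuwen~\cite{OBL10}. It is now known that $K$-STC is:
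\begin{itemize}[nosep]
\item solvable in linear time for $K\leq 3$~\cite{OBL10,BFG12};
\item solvable in linear time, for every fixed $K$, on graphs of bounded degree, graphs of bounded treewidth, and apex-minor-free graphs~\cite{BFG12};
\item solvable in near-linear time on $K$-edge-connected graphs~\cite{ACD26}; and
\item NP-complete for every $K\geq 5$, and on graphs of radius two for every $K\geq 6$, as proved by Luu and Chrobak~\cite{LC25}, who improved the bound $K\geq 8$ of~\cite{BFG12}.
\end{itemize}
Thus exactly one value of $K$ is missing from the classification. Atalig et al.~\cite{ACD26} list the complexity of $4$-STC as an open problem, together with the cases $K=4$ and $K=5$ for graphs of radius two. Their algorithm, which is the closest predecessor of this work, relies on the cactus representation of minimum cuts, and they point out that the difficulty of $4$-STC lies in the cuts of size less than four. There has also been much recent progress on approximation~\cite{Kol26,ACKT26,HH26}, but those algorithms do not distinguish congestion four from congestion five.

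A spanning tree is a special case of a \emph{tree-cut decomposition} in the sense of Wollan~\cite{Wol15}. For such decompositions, Bo\.zyk, Defrain, Okrasa, and Pilipczuk~\cite{BDOP22} proved a tight duality theorem. They measure a node through the star of separations around it, and their proof has two stages. First, cuts of size at most two are eliminated by passing to the torsos of the $3$-edge-connected components. Then, inside a single torso, partial decompositions are uncrossed. They do not consider spanning trees.

\paragraph*{Our contribution.} We carry this strategy over to spanning trees and complete the classification.

\begin{theorem}\label{thm:four}
There is a polynomial-time algorithm that, given a connected graph, finds a spanning tree of congestion at most $4$ or correctly reports that none exists.
\end{theorem}

Both stages need new ingredients. The width studied in~\cite{BDOP22} is simply the maximum of the widths of the torsos. A spanning tree, however, may leave a $3$-edge-connected component and come back to it, and then it places a load on the rest of the graph. We keep track of this load by giving every edge its own capacity. The device is close to the double weights that Luu and Chrobak~\cite{LC25} use for proving hardness.

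In a $3$-edge-connected graph there are only polynomially many cuts of size at most four, which suggests dynamic programming. The obstacle is a vertex of large degree, where one has to choose an unbounded number of disjoint subtrees that together cover a given set. (Kolman and Tiwary~\cite{KT26} study a related partitioning problem.) By uncrossing, we divide the set into \emph{cells} that interact in only one way: a cell that can be attached to the vertex by itself may take over a piece of one neighboring cell. The requirements of the cells turn out to be so restricted that the choice becomes a bipartite matching problem. This gives a tight duality theorem for a single star, whose dual objects we call \emph{shortages}. The distinction between split and solid sets that we use here is in the spirit of the work of Dinitz and Nutov~\cite{DN95} on minimum and minimum$+1$ cuts, although we do not use their representation.

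For larger connectivity the interactions are arranged along paths and cycles. This lets us extend the result of Atalig et al.\ by one unit of connectivity, at the price of a much larger running time.

\begin{theorem}\label{thm:conn}
There is a polynomial-time algorithm that, given an integer $K$ and a connected $(K-1)$-edge-connected graph $G$, decides whether $\stc(G)\leq K$.
\end{theorem}

Finally, we close the gap for radius two. The same reduction shows that $K-1$ cannot be replaced by $K-2$ in Theorem~\ref{thm:conn}, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:five}
The problem $5$-STC is NP-complete on simple graphs of radius two. It is also NP-complete on $3$-edge-connected graphs with parallel edges.
\end{theorem}

We make no attempt to optimize the degrees of the polynomials.

\paragraph*{Organization.} Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:objects} we define branches, cells, and shortages, and we state the duality theorem, which is proved in Section~\ref{sec:proof}. Theorems~\ref{thm:four}, \ref{thm:conn}, and~\ref{thm:five} are proved in Sections~\ref{sec:algo}, \ref{sec:conn}, and~\ref{sec:five}, respectively.

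\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs.} Graphs are finite and undirected. They may have parallel edges, but no loops. The vertex set of the graph $G$ under consideration is denoted by $V$. For $X\subseteq V$, we write $\delta(X)$ for the set of edges with exactly one endpoint in $X$, and we put $d(X)=|\delta(X)|$. For disjoint sets $A$ and $B$, the number of edges between them is $e(A,B)$, so that
\begin{equation}\label{eq:union}
d(A\cup B)=d(A)+d(B)-2e(A,B).
\end{equation}
We also use the following standard inequalities, valid for all $X,Y\subseteq V$:
\begin{align}
d(X\cap Y)+d(X\cup Y)&\leq d(X)+d(Y),\label{eq:sub}\\
d(X\setminus Y)+d(Y\setminus X)&\leq d(X)+d(Y).\label{eq:posi}
\end{align}

\paragraph*{Edge-connectivity.} A \emph{separation} is a partition $\{A,B\}$ of $V$ into two non-empty sets, and its \emph{order} is $d(A)$. As in~\cite{BDOP22}, a separation of order at most two is \emph{thin}. A graph is \emph{$\lambda$-edge-connected} if all its separations have order at least $\lambda$. In particular, this holds for the one-vertex graph. We use the following result.

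\begin{theorem}[\cite{NNI97}]\label{thm:list}
Fix $\alpha\geq 1$. Given a connected graph, one can list in polynomial time all separations whose order is at most $\alpha$ times the minimum order of a separation. In particular, there are polynomially many of them.
\end{theorem}

\paragraph*{Trees and capacities.} A \emph{tree-cut decomposition} of $G$ distributes the vertices of $G$ among the nodes of a tree. Every edge of the tree then defines a separation, and the edges of $G$ crossing it form its \emph{adhesion}. A spanning tree is a tree-cut decomposition with one vertex per node, and the congestion of a tree edge is the size of its adhesion.

An \emph{instance} is a connected graph $G$ in which every edge $e$ has a non-negative integer \emph{capacity} $c(e)$. A spanning tree is \emph{admissible} if each of its edges $e$ has congestion at most $c(e)$, and the instance is \emph{solvable} if it has an admissible tree. An edge of capacity $0$ cannot be used by an admissible tree, but it still contributes to the congestion of other edges. The problem $K$-STC is the case where all capacities equal $K$.

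\section{Objects}\label{sec:objects}

Let $\lambda\geq 3$, and fix a $\lambda$-edge-connected instance whose capacities are at most $\lambda+1$. A non-empty set $X\subsetneq V$ is \emph{small} if $d(X)\leq\lambda+1$, and \emph{tight} if $d(X)=\lambda$. By Theorem~\ref{thm:list} with $\alpha=4/3$, the small sets can be listed in polynomial time.

\subsection{Branches}

We first describe partial solutions. In a rooted tree, every vertex counts as one of its own descendants.

\begin{definition}[Feasible pairs]
Let $x\in X\subseteq V$. The pair $(X,x)$ is \emph{feasible} if $G[X]$ has a spanning tree, rooted at $x$, with the following property: for every $u\in X\setminus\{x\}$, if $D$ is the set of descendants of $u$ and $e$ is the tree edge from $u$ to its parent, then $d(D)\leq c(e)$. Such a tree is a \emph{witness} for $(X,x)$.
\end{definition}

Here $d$ is always evaluated in the whole graph $G$. Hence, for any vertex $r$, the witnesses for $(V,r)$ are exactly the admissible trees.

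\begin{definition}[Branches]
A set $P\subseteq V\setminus\{x\}$ is a \emph{branch at $x$} if there is an edge $xy$ with $y\in P$ such that $d(P)\leq c(xy)$ and $(P,y)$ is feasible. Such an edge is a \emph{stem} of $P$, and we say that it \emph{ends} at $y$.
\end{definition}

Every branch is small. The next lemma expresses feasibility in terms of the star of separations at the root.

\begin{lemma}\label{lem:star}
The pair $(X,x)$ is feasible if and only if $X\setminus\{x\}$ can be partitioned into branches at $x$.
\end{lemma}
\begin{proof}
Deleting $x$ from a witness leaves subtrees whose vertex sets are branches, with the deleted edges as stems. Conversely, given a partition into branches, join their witnesses to $x$ by the corresponding stems.
\end{proof}

Until the end of Section~\ref{sec:proof} we assume that $\lambda=3$. We also fix a pair $(X,x)$ and put
\[
\Omega=X\setminus\{x\}.
\]
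Note that $\Omega\neq V$, so every non-empty subset $Y$ of $\Omega$ has $d(Y)\geq 3$. A \emph{branch} will mean a branch at $x$ that is contained in $\Omega$.

\subsection{Cells}

Small sets may cross each other. We single out the ones that can be uncrossed.

\begin{definition}[Solid sets and cells]
A small set is \emph{split} if it is the union of two disjoint tight sets, and \emph{solid} otherwise. A \emph{cell} is an inclusion-wise maximal solid subset of $\Omega$.
\end{definition}

By~\eqref{eq:union}, the union of two disjoint tight sets has an even value of $d$. Hence every tight set is solid, every split set $Z$ has $d(Z)=4$, and the two tight sets forming $Z$ are joined by exactly one edge.

\begin{lemma}\label{lem:cells}
If two solid subsets of $\Omega$ intersect, then their union is solid. Consequently, the cells are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $Y$ and $Y'$ be the two sets. We may assume that neither contains the other.

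Suppose first that $d(Y\cup Y')\geq 5$. By~\eqref{eq:sub}, we then have $d(Y\cap Y')=3$ and $d(Y)=d(Y')=4$. It follows from~\eqref{eq:union} that $d(Y\setminus Y')$ and $d(Y'\setminus Y)$ are odd. Both are at least $3$, and by~\eqref{eq:posi} their sum is at most $8$. So one of them equals $3$, say the first. Then $Y$ is the union of the tight sets $Y\setminus Y'$ and $Y\cap Y'$, a contradiction. Thus $Y\cup Y'$ is small.

Suppose now that $Y\cup Y'$ is split into tight sets $A$ and $B$. If $Y$ meets both $A$ and $B$, then $e(A,B)=1$ gives
\[
4\geq d(Y)\geq d(Y\cap A)+d(Y\cap B)-2\geq 4.
\]
Then $Y\cap A$ and $Y\cap B$ are tight and $Y$ is split, which is impossible. So $Y$ lies within $A$ or within $B$, and the same holds for $Y'$. Since $Y$ and $Y'$ intersect, they lie within the same one of these sets. This contradicts $Y\cup Y'=A\cup B$.
\end{proof}

A tight set that lies properly inside a cell has very little contact with the outside of that cell.

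\begin{lemma}\label{lem:inside}
Let $A$ be a tight proper subset of a cell $C$. Then $|\delta(A)\cap\delta(C)|\leq 1$. If equality holds, then $d(C\setminus A)=d(C)+1$.
\end{lemma}
\begin{proof}
Let $t=|\delta(A)\cap\delta(C)|$. Then $d(C\setminus A)=(d(C)-t)+(3-t)$, which gives the second statement. If $t\geq 2$, then $d(C\setminus A)\leq d(C)-1\leq 3$. So $C\setminus A$ is tight and $C$ is split, a contradiction.
\end{proof}

\subsection{Supplies and shortages}

A cell is \emph{rich} if it can be partitioned into branches, and \emph{poor} otherwise. A poor cell has to hand some of its vertices over to its neighbors. The following notions describe how this can happen.

\begin{definition}[Hooks and guests]
Let $A$ and $C$ be different cells, where $A$ is tight. An edge $ab$ with $a\in A$ and $b\in C$ is a \emph{hook into $C$} with \emph{owner} $A$ if there is a tight set $B$ with $b\in B\subseteq C$ such that $A\cup B$ is a branch with a stem ending in $A$. A \emph{guest} of this hook is any tight set $B'$ with $b\in B'\subseteq C$ such that $(B',b)$ is feasible.
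\end{definition}

\begin{definition}[Supplies]
Let $C$ be a poor cell. A set $I$ of hooks into $C$ is \emph{sufficient} for $C$ if one can pick a guest of each hook in $I$ so that these guests are pairwise disjoint and the rest of $C$ can be partitioned into branches. A \emph{supply} is a choice of a sufficient set $I_C$ for every poor cell $C$, such that all the chosen hooks have different owners.
\end{definition}

The dual object is a family of cells on which the poor cells make too many demands.

\begin{definition}[Shortages]
For a poor cell $C$ and a family $\F$ of cells, let $\need(C,\F)$ be the minimum, over all sets $I$ sufficient for $C$, of the number of hooks in $I$ whose owners belong to $\F$. If $C$ has no sufficient set, let $\need(C,\F)=+\infty$. The family $\F$, which may be empty, is a \emph{shortage} if
\[
\sum_{C\text{ poor}}\need(C,\F)>|\F|.
\]
\end{definition}

\subsection{Main result}

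We can now state the duality theorem behind the algorithm.

\begin{theorem}\label{thm:dual}
In a $3$-edge-connected instance with capacities at most $4$, the following are equivalent for every pair $(X,x)$ with $x\in X\subseteq V$:
\begin{enumerate}[label=\textup{(A\arabic*)},ref=(A\arabic*),nosep]
\item\label{a:feas} $(X,x)$ is feasible;
\item\label{a:supply} the cells cover $X\setminus\{x\}$ and there is a supply;
\item\label{a:short} the cells cover $X\setminus\{x\}$ and there is no shortage.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:dual}}\label{sec:proof}

We first prove that \ref{a:feas} and \ref{a:supply} are equivalent. Then we determine which families of sufficient sets can occur, and we use this to prove that \ref{a:supply} and \ref{a:short} are equivalent.

\subsection{From a star to a supply and back}

The next lemma says that a guest can be dropped or exchanged without harm to its owner.

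\begin{lemma}\label{lem:exchange}
Let $A,B\subseteq\Omega$ be disjoint tight sets, and let $ab$ be an edge with $a\in A$ and $b\in B$. Suppose that $A\cup B$ is a branch with a stem ending in $A$. Then:
\begin{itemize}[nosep]
\item $A$ is a branch and $(B,b)$ is feasible; and
\item $A\cup B'$ is a branch for every tight set $B'\subseteq\Omega\setminus A$ such that $b\in B'$ and $(B',b)$ is feasible.
\end{itemize}
\end{lemma}
\begin{proof}
Two disjoint tight subsets of $\Omega$ are joined by at most one edge, since otherwise their union would have $d\leq 2$. So $ab$ is the only edge between $A$ and $B$, and also the only edge between $A$ and $B'$.

Let $xy$ be a stem with $y\in A$, and let $S$ be a witness for $(A\cup B,y)$. Then $S$ consists of a spanning tree $S_A$ of $G[A]$, the edge $ab$, and a spanning tree $S_B$ of $G[B]$. The set of descendants of $b$ is $B$. Hence $S_B$ is a witness for $(B,b)$, and $c(ab)\geq 3=d(B')$.

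Consider a vertex $u\in A$, possibly $u=y$, and let $D$ be its set of descendants in $S_A$. Its set of descendants in $S$ is $D$ if $a\notin D$, and $D\cup B$ otherwise. In the latter case, \eqref{eq:union} gives
\[
d(D\cup B)=d(D)+1=d(D\cup B').
\]
Now delete $S_B$ and $ab$, or replace $S_B$ by a witness for $(B',b)$. Neither operation increases any of the values that are compared with the capacities of the stem and of the edges of $S_A$. So $A$ and $A\cup B'$ are branches with stem $xy$.
\end{proof}

In particular, the owner of a hook is itself a branch, and hence a rich cell. Next, we show that hooks account for all interactions between cells.

\begin{lemma}\label{lem:crossing}
Every branch either is contained in a cell, or is the union of the owner of a hook and a guest of this hook.
\end{lemma}
\begin{proof}
Let $P$ be a branch that is not contained in a cell. Then $P$ is not solid, so it is the union of disjoint tight sets $A$ and $B$ joined by an edge $ab$, where $a\in A$ and $b\in B$. We choose the names so that some stem of $P$ ends in $A$. Being solid, $A$ and $B$ are contained in cells, and these cells are different.

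The stem and the edge $ab$ are two edges of $\delta(A)$ that leave the cell containing $A$. By Lemma~\ref{lem:inside}, the set $A$ is this entire cell. So $ab$ is a hook with owner $A$, and $B$ is a guest of it by Lemma~\ref{lem:exchange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}, \ref{a:feas}$\Leftrightarrow$\ref{a:supply}]
Suppose that $(X,x)$ is feasible. By Lemma~\ref{lem:star}, there is a partition $\mathcal{P}$ of $\Omega$ into branches, and by Lemma~\ref{lem:crossing} the cells cover $\Omega$. Write every member of $\mathcal{P}$ that is not contained in a cell as the union of an owner and a guest, and record the corresponding hook. The recorded hooks have different owners, because the members of $\mathcal{P}$ are disjoint.

A poor cell $C$ is not an owner. So every member of $\mathcal{P}$ that meets $C$ either lies in $C$, or meets $C$ exactly in a guest of its recorded hook. Therefore the recorded hooks into $C$ form a sufficient set, and these sets form a supply.

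Conversely, suppose that the cells cover $\Omega$ and that there is a supply. Partition every poor cell $C$ into branches and guests of the hooks in $I_C$. Unite each of these guests with the owner of its hook. By Lemma~\ref{lem:exchange}, this produces branches. They are disjoint, because the owners are pairwise different rich cells. Finally, partition each remaining rich cell into branches. We have partitioned $\Omega$ into branches, so $(X,x)$ is feasible.
\end{proof}

\subsection{Structure of sufficient sets}

The following lemma is the reason why a matching suffices. In particular, it rules out a cell that needs either one given hook or two other given hooks.

\begin{lemma}\label{lem:shape}
Let $C$ be a poor cell that has a sufficient set. Then there are disjoint sets $F_C$ and $O_C$ of hooks into $C$, and an integer $s_C$ with $0\leq s_C\leq|O_C|$, such that the inclusion-wise minimal sufficient sets for $C$ are exactly the sets
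\[
F_C\cup J,\qquad\text{where }J\subseteq O_C\text{ and }|J|=s_C.
\]
\end{lemma}
\begin{proof}
Two situations are immediate. If there is only one minimal sufficient set, take it as $F_C$, with $O_C=\emptyset$ and $s_C=0$. If all minimal sufficient sets are singletons, take their union as $O_C$, with $F_C=\emptyset$ and $s_C=1$.

Let $N$ be the set of those edges of $\delta(C)$ that have both endpoints in $\Omega$. Every hook into $C$ belongs to $N$, and every stem of a branch contained in $C$ belongs to $\delta(C)\setminus N$. The empty set is not sufficient, because $C$ is poor. Since $d(C)\leq 4$, the following three cases are exhaustive.

\smallskip
\emph{Case 1: $|N|\leq 2$.} The minimal sufficient sets form an antichain of non-empty subsets of $N$, so we are in one of the two immediate situations.

\smallskip
\emph{Case 2: $N=\delta(C)$.} Now $C$ contains no branch. So if $I$ is sufficient, then $C$ is partitioned into guests of the hooks in $I$. If one of these guests equals $C$, then $|I|=1$. Otherwise, by Lemma~\ref{lem:inside}, each guest is incident with only one edge of $\delta(C)$, namely its hook. As the guests cover $C$, this means that $I=\delta(C)$. Again we are in one of the immediate situations.

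\smallskip
\emph{Case 3: $|N|=3$ and $d(C)=4$.} We claim that no singleton is sufficient. Otherwise, there is a guest $B$ such that $C\setminus B$ can be partitioned into branches. We have $B\neq C$, because $d(B)=3$. Disjoint branches have different stems and $|\delta(C)\setminus N|=1$, so $C\setminus B$ is a single branch. However, $d(C\setminus B)=5$ by Lemma~\ref{lem:inside}, a contradiction.

Thus every sufficient set consists of two or three edges of $N$. We may assume that there are at least two minimal ones. Then all minimal ones have size two, and all edges of $N$ are hooks into $C$. Let $O_C$ be the set of those $e\in N$ for which $N\setminus\{e\}$ is sufficient, and put $F_C=N\setminus O_C$ and $s_C=|O_C|-1$.
\end{proof}

\subsection{From the non-existence of a shortage to a supply}

Suppose that every poor cell has a sufficient set. We define a bipartite \emph{request graph}. One side consists of the cells. The other side consists of the following \emph{requests}, for every poor cell $C$:
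\begin{itemize}[nosep]
\item for each hook in $F_C$, one request adjacent only to the owner of this hook; and
\item $s_C$ further requests, each adjacent to the owners of all hooks in $O_C$.
\end{itemize}

\begin{lemma}\label{lem:matching}
There is a supply if and only if the request graph has a matching that covers all requests.
\end{lemma}
\begin{proof}
In a supply we may assume that every $I_C$ is minimal, so $I_C=F_C\cup J$ as in Lemma~\ref{lem:shape}. Matching the requests of $C$ with the owners of these hooks gives the required matching.

Conversely, given such a matching, choose for each request a hook that makes it adjacent to its partner. The chosen hooks have different owners, so in particular they are different. Those chosen for $C$ consist of $F_C$ and $s_C$ elements of $O_C$, and hence they form a sufficient set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}, \ref{a:supply}$\Leftrightarrow$\ref{a:short}]
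In a supply, at most $|\F|$ of the chosen hooks have their owners in a given family $\F$. So if there is a supply, then there is no shortage.

Suppose that there is no supply. If some poor cell has no sufficient set, then the empty family is a shortage. Otherwise, by Lemma~\ref{lem:matching} and Hall's theorem, there is a set $R$ of requests whose neighborhood $\F$ satisfies $|\F|<|R|$.

Consider a poor cell $C$ and a set $I$ sufficient for it. Then $I$ contains $F_C$ and at least $s_C$ hooks from $O_C$. If the request of a hook in $F_C$ belongs to $R$, then the owner of this hook is in $\F$. If any of the $s_C$ further requests belongs to $R$, then the owners of all hooks in $O_C$ are in $\F$. Hence $\need(C,\F)$ is at least the number of requests of $C$ that belong to $R$. Summing over all poor cells shows that $\F$ is a shortage.
\end{proof}

\section{The algorithm}\label{sec:algo}

We prove the following statement, which contains Theorem~\ref{thm:four}.

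\begin{theorem}\label{thm:cap}
Given an instance with capacities at most $4$, one can in polynomial time find an admissible tree or conclude that there is none.
\end{theorem}

\subsection{The $3$-edge-connected case}

\begin{proposition}\label{prop:3ec}
Theorem~\ref{thm:cap} holds for $3$-edge-connected instances.
\end{proposition}
\begin{proof}
List the small sets, and mark those that are tight and those that are split. We process all pairs $(X,x)$, where $X$ is small or equal to $V$ and $x\in X$, in order of increasing $|X|$. For every feasible pair we store a witness.

Consider such a pair, and let $\Omega=X\setminus\{x\}$. All pairs $(P,y)$ with $P$ a small subset of $\Omega$ have already been processed. So we can list the branches with their stems, the cells, the hooks, and the guests. If the cells do not cover $\Omega$, then $(X,x)$ is not feasible.

Otherwise, consider a partition of a cell $C$ into branches and guests. Each part is incident with an edge of $\delta(C)$, namely its stem or its hook, so there are at most four parts. By trying all choices of at most four small sets, together with hooks for those used as guests, we find the rich cells and all sufficient sets of the poor cells.

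If some poor cell has no sufficient set, then $(X,x)$ is not feasible. Otherwise, we build the request graph and compute a maximum matching in it. By Theorem~\ref{thm:dual} and Lemma~\ref{lem:matching}, this decides whether $(X,x)$ is feasible. If it is, the proof of \ref{a:supply}$\Rightarrow$\ref{a:feas} yields a partition into branches, and Lemma~\ref{lem:star} yields a witness.

The instance is solvable if and only if $(V,r)$ is feasible, where $r$ is any vertex.
\end{proof}

\subsection{Thin separations}

Consider an instance with no bridge, and a separation $\{A,B\}$ of order two. Let $\delta(A)=\{e_1,e_2\}$, where $e_i=a_ib_i$ with $a_i\in A$ and $b_i\in B$, and put
\[
\kappa=\min\{c(e_1),c(e_2)\}.
\]
Both $G[A]$ and $G[B]$ are connected, as otherwise one of their components would define a separation of order at most one.

In~\cite{BDOP22}, the torso of $A$ is formed by replacing $B$ with a single edge $a_1a_2$. We need two variants of this operation:
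\begin{itemize}[nosep]
\item $\ld{A}{j}$ is obtained from $G[A]$ by adding $j$ edges $a_1a_2$ of capacity $0$; and
\item $A[j]$ is obtained from $G[A]$ by adding one edge $a_1a_2$ of capacity $j$.
\end{itemize}
If $a_1=a_2$, then nothing is added. The instances $\ld{B}{j}$ and $B[j]$ are defined symmetrically. For $j\geq 1$, a tree admissible in $\ld{A}{j}$ is also admissible in $\ld{A}{j'}$ for $1\leq j'\leq j$, and in every instance $A[j']$. Moreover, if $A[j]$ is solvable, then so is $A[j']$ for $j'\geq j$.

\begin{lemma}\label{lem:thin}
The instance is solvable if and only if $\max\{c(e_1),c(e_2)\}\geq 2$ and at least one of the following holds:
\begin{enumerate}[label=\textup{(B\arabic*)},ref=(B\arabic*),nosep]
\item\label{b:none} $\ld{A}{1}$ and $\ld{B}{1}$ are solvable;
\item\label{b:A} $A[j+1]$ and $\ld{B}{j}$ are solvable for some $j$ with $1\leq j<\kappa$;
\item\label{b:B} $\ld{A}{j}$ and $B[j+1]$ are solvable for some $j$ with $1\leq j<\kappa$.
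\end{enumerate}
\end{lemma}
\begin{proof}
We first compute the congestions in an arbitrary spanning tree $T$ of $G$.

Suppose that $T$ contains exactly one of $e_1$ and $e_2$. This edge has congestion $2$, and $T[A]$ and $T[B]$ are trees. The route of the other edge follows the path from $a_1$ to $a_2$ in $T[A]$ and the path from $b_1$ to $b_2$ in $T[B]$. So the edges of $T[A]$ and $T[B]$ have the same congestions as in $\ld{A}{1}$ and $\ld{B}{1}$.

Suppose that $T$ contains both $e_1$ and $e_2$. Up to symmetry, $T[B]$ is a tree and $T[A]$ has two components, with vertex sets $A_1\ni a_1$ and $A_2\ni a_2$. Let $j=e(A_1,A_2)\geq 1$, and let $T_A$ be the tree obtained from $T[A]$ by adding the new edge $a_1a_2$ of $A[j+1]$. Then:
\begin{itemize}[nosep]
\item The edges $e_1$ and $e_2$ have congestion $j+1$ in $T$, and so does the new edge in $T_A$.
\item An edge of $T[A]$ cuts off a subset of $A\setminus\{a_1,a_2\}$, so it has the same congestion in $T$ as in $T_A$.
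\item An edge of $T[B]$ carries routes of edges of $G[B]$. If it lies on the path from $b_1$ to $b_2$, it also carries the routes of the $j$ edges between $A_1$ and $A_2$. So it has the same congestion as in $\ld{B}{j}$.
\end{itemize}
These computations show that the conditions are necessary.

For the converse, suppose first that \ref{b:none} holds. Join admissible trees of the two instances by whichever of $e_1,e_2$ has capacity at least $2$. The result is admissible.

Suppose that \ref{b:A} holds, and let $T_A$ and $T_B$ be admissible trees of the two instances. If $T_A$ does not use the new edge, then \ref{b:none} holds. Otherwise, the new edge has congestion $j'+1$ for some $j'$ with $1\leq j'\leq j$, and $T_B$ is admissible in $\ld{B}{j'}$. Replacing the new edge by $e_1$, $e_2$, and $T_B$ gives an admissible tree of $G$, because $j'+1\leq\kappa$. The case \ref{b:B} is symmetric.
\end{proof}

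\begin{proof}[Proof of Theorem~\ref{thm:cap}]
If $G$ is $3$-edge-connected, we apply Proposition~\ref{prop:3ec}. If $G$ has a bridge $e$, then the instance is solvable if and only if $c(e)\geq 1$ and both components of $G-e$ are solvable. In this case we recurse on the two components.

Otherwise, by trying all pairs of edges, we find an inclusion-wise minimal set $A$ with $d(A)=2$. Let $B=V\setminus A$. We claim that $\ld{A}{1}$ is $3$-edge-connected. Indeed, every separation of $\ld{A}{1}$ has a side $S$ that is incident with at most one of $e_1$ and $e_2$. The order of this separation equals $d(S)$, evaluated in $G$, and this is at least $3$ by the minimality of $A$.

Hence Proposition~\ref{prop:3ec} solves all the instances $\ld{A}{j}$ and $A[j+1]$ with $1\leq j\leq 3$. If $\max\{c(e_1),c(e_2)\}\leq 1$, we reject. Otherwise, Lemma~\ref{lem:thin} and the monotonicity observations preceding it leave at most one instance on $B$ to consider:
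\begin{itemize}
\item Suppose that $\ld{A}{1}$ is solvable and $\kappa\leq 1$. Then only \ref{b:none} can hold, so $G$ is solvable if and only if $\ld{B}{1}$ is.
\item Suppose that $\ld{A}{1}$ is solvable and $\kappa\geq 2$. Let $j<\kappa$ be largest such that $\ld{A}{j}$ is solvable. Each of \ref{b:none}, \ref{b:A}, and \ref{b:B} implies that $B[j+1]$ is solvable, which in turn implies \ref{b:B}. So $G$ is solvable if and only if $B[j+1]$ is.
\item Suppose that $\ld{A}{1}$ is not solvable. Then only \ref{b:A} can hold. Let $j$ be smallest such that $1\leq j<\kappa$ and $A[j+1]$ is solvable; if there is no such $j$, we reject. Then $G$ is solvable if and only if $\ld{B}{j}$ is.
\end{itemize}
We recurse on this single instance, whose capacities are again at most $4$. If it is solvable, we assemble an admissible tree of $G$ as in the proof of Lemma~\ref{lem:thin}.

Every step either splits an instance along a bridge, or removes at least one vertex and adds at most three edges. So there are $O(|V|)$ steps, each taking polynomial time.
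\end{proof}

\section{Graphs of higher connectivity}\label{sec:conn}

In this section we prove Theorem~\ref{thm:conn}. For $K\leq 4$ it follows from Theorem~\ref{thm:cap}. So let $\lambda=K-1\geq 4$, and give every edge capacity $\lambda+1$. Small sets, tight sets, feasible pairs, and branches are as in Section~\ref{sec:objects}. By~\eqref{eq:union}, if a small set is partitioned into two non-empty sets $Y$ and $Y'$, then
\begin{equation}\label{eq:half}
e(Y,Y')\geq\frac{2\lambda-(\lambda+1)}{2}=\frac{\lambda-1}{2}.
\end{equation}
The following lemma takes the place of the matching argument.

\begin{lemma}\label{lem:degree}
Let $x\in V$ and $Z\subseteq V\setminus\{x\}$. Let $\M$ be the family of those inclusion-wise maximal small subsets of $Z$ that contain a neighbor of $x$. Then every member of $\M$ intersects at most two other members.
\end{lemma}
\begin{proof}
If two different sets $M,M'\in\M$ intersect, then $d(M\cup M')\geq\lambda+2$ by maximality. So~\eqref{eq:sub} gives
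\begin{equation}\label{eq:pair}
d(M\cap M')=\lambda\qquad\text{and}\qquad d(M)=d(M')=\lambda+1.
\end{equation}

We first show that no three different members $M_1,M_2,M_3$ have a common vertex. Suppose that they do. Let $Y_0=M_1\cap M_2\cap M_3$, and for $i\in\{1,2,3\}$ let $Y_i$ consist of the vertices of $M_i$ that lie in neither of the other two sets. We have the standard inequality
\[
d(Y_0)+d(Y_1)+d(Y_2)+d(Y_3)\leq d(M_1)+d(M_2)+d(M_3).
\]
Indeed, an edge between two different sets $Y_i$ is counted twice on each side. An edge with exactly one endpoint in $Y_0\cup\dots\cup Y_3$ is counted once on the left and at least once on the right. Other edges are not counted on the left.

Since $4\lambda>3\lambda+3$, one of $Y_1,Y_2,Y_3$ is empty, say $Y_1$. Then $M_1$ is the union of the intersecting tight sets $M_1\cap M_2$ and $M_1\cap M_3$. Now~\eqref{eq:sub} gives $d(M_1)\leq\lambda$, contrary to~\eqref{eq:pair}.

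Next, suppose that $M\in\M$ intersects three other members $M_1,M_2,M_3$. By the above, the sets $M\cap M_i$ are pairwise disjoint. By~\eqref{eq:half}, each of them sends at least $(\lambda-1)/2$ edges to $M_i\setminus M\subseteq Z$. In addition, $M$ sends an edge to $x\notin Z$. Thus
\[
\lambda+1\geq d(M)\geq\tfrac32(\lambda-1)+1,
\]
which is false for $\lambda\geq 4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
As in Proposition~\ref{prop:3ec}, we process the pairs $(X,x)$ in order of increasing $|X|$. So we may assume that we know all branches at $x$ contained in $\Omega=X\setminus\{x\}$. Call a subset of $\Omega$ \emph{good} if it can be partitioned into such branches. By Lemma~\ref{lem:star}, we have to decide whether $\Omega$ is good.

Let $\Z$ consist of $\Omega$ and of all sets obtained from a small subset of $\Omega$ by deleting at most twelve small sets. This family has polynomial size. We determine which sets $Z\in\Z$ are good, in order of increasing size. The empty set is good. A small set $Z$ is good if and only if $Z\setminus P$ is good for some branch $P\subseteq Z$, and these sets belong to $\Z$.

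So suppose that $Z$ is neither empty nor small, and let $\M=\{M_1,\dots,M_p\}$ be the family from Lemma~\ref{lem:degree}. Every branch contained in $Z$ lies in some $M_i$. Hence $Z$ is not good unless $\M$ covers $Z$, which we now assume. The sets
\[
R_i=M_i\setminus(M_1\cup\dots\cup M_{i-1})
\]
are pairwise disjoint and cover $Z$. By Lemma~\ref{lem:degree}, each $R_i$ is obtained from $M_i$ by deleting at most two small sets, so $d(R_i)\leq 3(\lambda+1)$.

Say that a branch \emph{crosses} $R_i$ if it meets $R_i$ without being contained in it. By~\eqref{eq:half}, such a branch contains both endpoints of at least $(\lambda-1)/2$ edges of $\delta(R_i)$. So at most $6(\lambda+1)/(\lambda-1)\leq 10$ pairwise disjoint branches cross $R_i$.

A \emph{state} of $i$ is a family $\Ss_i$ of at most ten pairwise disjoint branches, each contained in $Z$ and crossing $R_i$, such that $R_i\setminus\bigcup\Ss_i$ is good. This last set belongs to $\Z$, and it is smaller than $Z$ because $M_i\neq Z$. So the states can be listed in polynomial time. States $\Ss_1,\dots,\Ss_p$ are \emph{compatible} if, for all $i$ and $j$, every member of $\Ss_i$ that meets $R_j$ belongs to $\Ss_j$.

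We claim that $Z$ is good if and only if compatible states exist. Given a partition of $Z$ into branches, let $\Ss_i$ consist of the parts that cross $R_i$. These are compatible states. Conversely, consider the branches occurring in compatible states. If two of them share a vertex of $R_j$, then both belong to $\Ss_j$, so they are equal. Thus these branches are pairwise disjoint, and the part of $R_j$ that they leave uncovered is the good set $R_j\setminus\bigcup\Ss_j$. So $Z$ is good.

Finally, let $H$ be the graph on $\{1,\dots,p\}$ in which $i$ and $j$ are adjacent when $M_i$ and $M_j$ intersect. By Lemma~\ref{lem:degree}, its components are paths and cycles. Since every branch contained in $Z$ lies in one member of $\M$, compatibility only constrains indices at distance at most two in $H$. So compatible states can be found by dynamic programming along each component. We remember the states of the last two indices and, on a cycle, also those of the first two.
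\end{proof}

\section{Congestion five in graphs of radius two}\label{sec:five}

In this section we prove Theorem~\ref{thm:five}. Membership in NP is clear. We reduce from \textsc{3-Dimensional Matching}. The input consists of disjoint sets $W,X,Y$ of equal size and a set of triples from $W\times X\times Y$. The question is whether there are $|W|$ pairwise disjoint triples. This problem is NP-complete even if every element lies in at most three triples~\cite[Problem SP1]{GJ79}.

We construct a graph $G$ as follows.
\begin{itemize}[nosep]
\item Start with the vertex set $W\cup X\cup Y$ and a new vertex $r$.
\item For every triple $\tau=(w,x,y)$, add vertices $s_\tau,p_\tau,q_\tau$, the path $r\,s_\tau\,p_\tau\,q_\tau$, and the edges $s_\tau w$, $p_\tau x$, and $q_\tau y$.
\item Give every $q_\tau$ a private new neighbor $g_\tau$. Give every $w\in W$ as many private new neighbors as are needed to bring its degree to four. The vertices added in this step are called \emph{guards}.
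\item Join every guard to $r$ by four parallel edges. Join every vertex of $X\cup Y$ to $r$ by as many edges as are needed to bring its degree to four.
\end{itemize}
The vertices $s_\tau,p_\tau,q_\tau$ have degree three, the elements of $W\cup X\cup Y$ have degree four, and the guards have degree five. The neighbors of $r$ are the vertices $s_\tau$, the guards, and all elements of $X\cup Y$. Every other vertex is adjacent to one of these.

Every vertex other than $r$ is joined to $r$ by three edge-disjoint paths. For $s_\tau$, $p_\tau$, and $q_\tau$, one path passes through $s_\tau r$, one through $g_\tau$ or a guard of $w$, and one through $x$ or $y$. A guard has four edges to $r$. For an element of $W\cup X\cup Y$, each incident edge that does not end at $r$ extends to a path through a different vertex $s_\tau$ or guard. So $G$ is $3$-edge-connected.

Let $G'$ be obtained from $G$ by subdividing once all but one edge of each class of parallel edges. All these edges are incident with $r$, so $G'$ is a simple graph of radius two. The two claims below, and their proofs, apply to both $G$ and $G'$. In $G'$, a subdivided edge is treated as a single edge when we describe paths to $r$.

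\begin{claim}
If there are $|W|$ pairwise disjoint triples, then the graph has a spanning tree of congestion at most $5$.
\end{claim}
\begin{proof}
Take one edge from $r$ to each of its neighbors. For every chosen triple $\tau=(w,x,y)$, add the edges $s_\tau w$, $xp_\tau$, and $yq_\tau$. For every other triple $\tau$, add $s_\tau p_\tau$ and $p_\tau q_\tau$. This gives a spanning tree, which we root at $r$. The set of descendants of a non-root vertex is a singleton or one of
\[
\{s_\tau,w\},\quad\{x,p_\tau\},\quad\{y,q_\tau\},\quad\{s_\tau,p_\tau,q_\tau\},\quad\{p_\tau,q_\tau\}.
\]
The first four sets have $d=5$, the last has $d=4$, and singletons have $d\leq 5$.
\end{proof}

\begin{claim}
If the graph has a spanning tree $T$ of congestion at most $5$, then there are $|W|$ pairwise disjoint triples.
\end{claim}
\begin{proof}
Call the vertex sets of the components of $T-r$ \emph{parts}. Every part $P$ is connected, contains a neighbor of $r$, and satisfies $d(P)\leq 5$. So no part contains a set that is joined to $r$ by six edge-disjoint paths.

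We list such sets. Below, $\tau=(w,x,y)$ and $\sigma\neq\tau$ are triples. An edge at an element of $W\cup X\cup Y$ is extended to $r$ in the \emph{standard way} as follows: if it does not already end at $r$, then continue directly to $r$ from a guard or a vertex $s_\rho$, through $s_\rho$ from a vertex $p_\rho$, and through $g_\rho$ from a vertex $q_\rho$.
\begin{enumerate}[label=(\roman*),nosep]
\item\label{f:guard} A guard together with its neighbor in $W$, or the set $\{g_\tau,q_\tau\}$. Four paths start at the guard. In the first case, extend two other edges at its neighbor in the standard way. In the second case, add $q_\tau y\,r$ and $q_\tau p_\tau s_\tau r$.
\item\label{f:w} $\{w,s_\tau,p_\tau\}$. Extend the three other edges at $w$ in the standard way, and add $s_\tau r$, $p_\tau x\,r$, and $p_\tau q_\tau g_\tau r$.
\item\label{f:pq} $\{x,p_\tau,q_\tau\}$ and $\{y,p_\tau,q_\tau\}$. Extend the three other edges at $x$, respectively $y$, in the standard way. Add $p_\tau s_\tau r$ and $q_\tau g_\tau r$, and finally $q_\tau y\,r$, respectively $p_\tau x\,r$.
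\item\label{f:x} $\{x,p_\tau,p_\sigma\}$, where $\sigma$ contains $x$. Extend the two other edges at $x$ in the standard way, and add $p_\rho s_\rho r$ and $p_\rho q_\rho g_\rho r$ for $\rho\in\{\tau,\sigma\}$.
\item\label{f:y} $\{y,q_\tau,q_\sigma\}$, where $\sigma$ contains $y$. Extend the two other edges at $y$ in the standard way, and add $q_\rho g_\rho r$ and $q_\rho p_\rho s_\rho r$ for $\rho\in\{\tau,\sigma\}$.
\end{enumerate}

Consider $w\in W$. It is not adjacent to $r$, so its part contains one of its neighbors. By~\ref{f:guard}, this neighbor is $s_\tau$ for some triple $\tau=(w,x,y)$. Choose one such triple for every $w$.

For a chosen triple $\tau$, the vertices $p_\tau$ and $s_\tau$ lie in different parts by~\ref{f:w}, and so do $q_\tau$ and $g_\tau$ by~\ref{f:guard}. Neither $p_\tau$ nor $q_\tau$ is adjacent to $r$. So if they were in the same part, then this part would contain $x$ or $y$, contrary to~\ref{f:pq}. Hence they are in different parts. It follows that the part of $p_\tau$ contains $x$ and the part of $q_\tau$ contains $y$.

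By~\ref{f:x} and~\ref{f:y}, no two chosen triples share an element of $X\cup Y$. They do not share an element of $W$ either, so they are $|W|$ pairwise disjoint triples.
\end{proof}

The two claims prove Theorem~\ref{thm:five}. Together with Theorem~\ref{thm:four} and the results of~\cite{OBL10,LC25}, they show that $K$-STC is solvable in polynomial time for $K\leq 4$ and NP-complete for every $K\geq 5$, both on general graphs and on graphs of radius two.

\end{document}
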